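\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\LO}{\text{LO}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}

\title{Two-loop thermal resummation and bubble nucleation\\ for very strong first-order phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a very strong first-order phase transition, the gauge boson mass $m$ grows from zero to a value of order the temperature $T$ across the barrier. Neither dimensional reduction nor an effective theory without gauge bosons covers this whole range. We match the two expansions and obtain an explicit two-loop potential for the Abelian Higgs model with $\lambda\sim g^4$ in a general $R_\xi$ gauge. Up to logarithms, its remainder is of order $g^4T^3(m+gT)$ everywhere between the two phases, compared with $g^2T^2(m+gT)^2$ for the next-to-leading order potential of Klose. We then derive the statistical part of the bubble nucleation rate, keeping every term in the exponent that does not vanish for $g\to0$. At this accuracy the rate is independent of the gauge parameter and the renormalization scale. It involves the full gauge boson determinant, which we reduce to uncoupled radial equations. We also obtain the rate and the two-loop free energy of the SU(2) Higgs model.
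\end{abstract}

\tableofcontents

\section{Introduction}

The gravitational wave signal of a cosmological phase transition depends above all on the free energy released and on the bubble nucleation rate. Large signals come from transitions in which the condensate $\varphi$ gives the gauge bosons a mass of order $T$. High-temperature dimensional reduction, the standard way to compute both quantities, loses control in this case \cite{Chala,Bernardo}.

Klose \cite{Klose} studied such very strong transitions in the Abelian Higgs model, where the quartic coupling scales as $\lambda\sim g^4$ and the broken minimum lies at $\varphi\sim T/g$. That work used the 2PI effective action to find a next-to-leading order (NLO) potential for all $\varphi$ in a general $R_\xi$ gauge, and verified the leading Nielsen identity. The omitted terms are of order $g^2T^2(m+gT)^2$, with $m=g\varphi$. It left open the next order (N$^2$LO), the gradient term, the fluctuation determinant and the non-Abelian case.

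Gould, Rassouli and Saffin \cite{GRS} have since constructed an effective theory for $\varphi\sim T/g$ that gives equilibrium quantities through relative order $g^3$. They treat the Abelian Higgs model in Landau gauge and do not compute the nucleation rate. Their framework, with the vector boson integrated out, was applied to nucleation in \cite{Natural}. Gap equations have been extended to gauge bosons in \cite{Superdaisy}, and combined with the two-loop diagrams of the Abelian Higgs model in Landau gauge in \cite{HPD}. Other two-loop potentials, with full mass dependence or in general gauges, appear in \cite{Laine,Funakubo,LMN,Critical,Wall}. Nielsen identities have been used to obtain gauge-independent tunnelling actions at zero temperature \cite{MW}, at high temperature \cite{Hirvonen}, and with separate high- and low-temperature countings \cite{Feng}.

The difficulty that remains is that a critical bubble contains both regimes. Its centre is beyond the reach of dimensional reduction, while the gauge bosons in its tail are too light to be integrated out. In this work we treat the two together and obtain three results:
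\begin{enumerate}
\item The potential \eqref{eq:full} of the Abelian Higgs model in a general $R_\xi$ gauge, with uniform remainder $g^4T^3(m+gT)$. It is complete at N$^2$LO for all $\varphi$, and to one further order for $\varphi\sim T/g$. It requires no gap equations.
\item The statistical nucleation rate \eqref{eq:rate}. Its exponent starts at order $g^{-3}$, and we include all terms through order $g^0$, so that the relative error of the rate itself vanishes for $g\to0$.
\item The rate and the free energy of the SU(2) Higgs model at the same orders.
\end{enumerate}
In Landau gauge and for $\varphi\sim T/g$, our Abelian potential reduces to the expansion set up in \cite{GRS}, and we claim no priority for that limit or for the local Landau-gauge action. To our knowledge, the uniform potential in a general gauge and the complete rates are new.

We build on several existing ideas. Adding resummed zero modes to an unresummed potential and subtracting the overlap goes back to \cite{AE,LaineLosada} and was developed further in \cite{Navarrete}. The role of fields that become light in the bubble tail was explained in \cite{GouldHirvonen}. Within dimensional reduction, Ref.~\cite{Kierkla} kept their exact determinants and subtracted the doubly counted local terms. Our treatment of the gauge dependence follows the strategy of \cite{MW}.

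Section~\ref{sec:method} sets out the matching, and section~\ref{sec:abelian} applies it to the Abelian Higgs model. Section~\ref{sec:su2} treats SU(2), and section~\ref{sec:conclusion} summarizes. The appendices contain the two-loop integrals, the gradient term with the Nielsen identities, and the photon determinant.

\section{Resummation for arbitrary condensates}
\label{sec:method}

We consider theories with one small coupling $g$, in which a scalar with mass of order $gT$ gives the gauge bosons a mass $m\propto g\varphi$. We work in imaginary time and call the Matsubara zero modes static. All error estimates refer to perturbative power counting for $g\to0$ and hold up to powers of $\ln g$.

\subsection{Matching the hard and soft regimes}
\label{sec:match}

In the \emph{hard regime}, $m/T$ is held fixed and the potential has the expansion
\begin{equation}
V=V_\LO+V_2+V_3+\cO(g^4T^4)\ ,\qquad V_\LO\sim T^4\ ,\qquad V_k\sim g^kT^4\ .
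\end{equation}
The loops in $V_\LO$ and $V_2$ carry momenta of order $T$. In dimensional regularization they are the unresummed diagrams, expanded in the light masses. The term $V_3$ is the one-loop contribution of the light static modes.

In the \emph{soft regime}, $u=m/(gT)$ is held fixed and dimensional reduction applies. The tree-level potential of the reduced theory is of order $g^2T^4$, and its one-loop potential is of order $g^3T^4$. Its two-loop potential and the two-loop matching enter at order $g^4T^4$.

Suppose that an approximation to $\Delta V=V(\varphi)-V(0)$ is correct through order $g^3$ in the hard regime and through order $g^4$ in the soft regime. Dimensional reduction holds for all $m\ll T$, so the remainder there has the form
\begin{equation}
\delta V=T^4\sum_{p\geq5}g^pf_p(u)\ .
\end{equation}
A term $u^j$ in the large-$u$ expansion of $f_p$ belongs to order $g^{p-j}$ of the hard expansion. Since the remainder starts at order $g^4$ there, $j\leq p-4$. The $p$-th term is therefore at most of order $g^4T^4(g+m/T)^{p-4}$. Together with the hard estimate, this gives
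\begin{equation}\label{eq:uniform}
\delta V=\cO\big(g^4T^3(m+gT)\big)\qquad\text{for all}\quad 0\leq m\lesssim T\ .
\end{equation}
If the soft regime is matched only through order $g^3$, the sum starts at $p=4$ and the same argument gives $\delta V=\cO(g^4T^4)$.

\subsection{Critical bubbles}
\label{sec:bubbles}

In Langer's theory \cite{Langer}, the nucleation rate is a dynamical prefactor times a statistical part $\Gamma_\text{stat}$. The latter is the modulus of the one-bubble partition function per unit volume, divided by the partition function of the metastable phase. We expand around the radial solution of
\begin{equation}\label{eq:bounce}
\nabla^2\varphi_b=V_\LO'(\varphi_b)\ ,\qquad \varphi_b(\infty)=0\ .
\end{equation}
We hold the supercooling fixed as $g\to0$, away from both the critical and the spinodal temperature. As usual, the bubble is taken to have one negative mode and no zero modes other than those of its symmetries.

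The ratio $m/T$ is then a $g$-independent function of $gTr$. It decays as $e^{-M_0r}/r$, where $M_0^2=V_\LO''(0)$. The soft regime starts at the radius $R$ where $m=M_0$, so that $M_0R\simeq\ln(1/g)$. The local terms of the hard expansion give
\begin{align}
S_\LO&=\frac1T\int\dd^3x\Big[\tfrac12(\nabla\varphi_b)^2+V_\LO(\varphi_b)-V_\LO(0)\Big]\sim g^{-3}\ ,\\
S_2&=\frac1T\int\dd^3x\Big[\tfrac12Z_2(\varphi_b)(\nabla\varphi_b)^2+V_2(\varphi_b)-V_2(0)\Big]\sim g^{-1}\ ,\label{eq:S2}
\end{align}
where $Z_2\sim g^2$ is the one-loop correction to the gradient term.

We give the static modes their resummed masses and subtract the same mass terms as vertices. Let $S_\text{det}$ be minus the logarithm of the Gaussian integral over these modes, including the zero-mode Jacobians. Let $S_\text{sub}$ be the part of $S_\text{det}$ that comes from momenta of order $m$, expanded to second order in gradients and first order in squared thermal masses. These terms are already contained in $S_\LO+S_2$. Then
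\begin{equation}\label{eq:master}
-\ln\Gamma_\text{stat}=S_\LO+S_2+S_\text{det}-S_\text{sub}+\cO(g)\ .
\end{equation}

To see this, compare the free-energy densities on the two sides, counting each gradient as $gT$.
\begin{itemize}
\item For $m\sim T$, the subtraction removes the heavy modes from $S_\text{det}$. What remains is the local action plus one loop of light modes, which is the hard expansion through order $g^3T^4$.
\item For $m\lesssim gT$, the subtraction instead removes the static one-loop terms from $S_\LO+S_2$. What remains is the tree-level action of the reduced theory plus its full one-loop determinant, which is the soft expansion through order $g^3T^4$.
\end{itemize}
By section~\ref{sec:match}, the omitted one-particle irreducible terms have density $\cO(g^4T^4)$ at all radii. The tadpole left over by \eqref{eq:bounce} is of order $g^3T^3$ in both regimes. Reducible diagrams, which describe the deformation of the bubble, therefore add a density $(g^3T^3)^2/(gT)^2=g^4T^4$ as well. All these terms vanish with $\varphi_b$ and decay exponentially for $r>R$. Their total is of order $g^4T^3R^3=\cO(g)$, which gives \eqref{eq:master}.

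The computation thus has three steps:
\begin{enumerate}
\item Find $V_\LO$, $V_2$ and $Z_2$ without resummation and with the full dependence on $m/T$.
\item Add the resummed static modes, at two loops for the potential and at one loop for the rate.
\item Subtract the terms common to both.
\end{enumerate}

\section{Abelian Higgs model}
\label{sec:abelian}

The Euclidean Lagrangian is
\begin{equation}
\mathcal L=\tfrac14F_{\mu\nu}F_{\mu\nu}+|(\partial_\mu+igA_\mu)\phi|^2-\mu^2|\phi|^2+\lambda|\phi|^4+\frac1{2\xi}(\partial_\mu A_\mu+\xi m\chi)^2+\mathcal L_\text{ghost}\ ,
\end{equation}
with $\phi=(\varphi+h+i\chi)/\sqrt2$ and $m=g\varphi$. This is the gauge of \cite{Klose}. The ghost operator is $-\partial^2+m_c^2(1+h/\varphi)$ with $m_c^2=\xi m^2$, and the tree-level potential is $V_0=-\frac12\mu^2\varphi^2+\frac14\lambda\varphi^4$. We use $d=3-2\epsilon$ spatial dimensions and the $\overline{\text{MS}}$ scale $\Lambda\sim T$, and abbreviate
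\begin{equation}
a=m^2\ ,\qquad c=m_c^2\ ,\qquad\kappa=\frac{g^2}{16\pi^2}\ ,\qquad L=\ln\frac{m^2}{\Lambda^2}\ .
\end{equation}

\subsection{Power counting}

Following \cite{Klose}, we count
\begin{equation}
\lambda\sim g^4\ ,\qquad|\mu^2|\lesssim g^2T^2\ ,\qquad0<M_0^2=\tfrac14g^2T^2-\mu^2\sim g^2T^2\ ,
\end{equation}
and allow any $0\leq\xi\lesssim1$. The Debye mass is given by $m_D^2=g^2T^2/3$.

With $\omega_p=\sqrt{p^2+m^2}$ and $n_p=1/(e^{\omega_p/T}-1)$, we need the thermal functions
\begin{gather}
J(m)=\frac T{2\pi^2}\int_0^\infty\dd p\,p^2\ln\big(1-e^{-\omega_p/T}\big)\ ,\qquad
N(m)=\frac1{2\pi^2}\int_0^\infty\dd p\,\frac{p^2n_p}{\omega_p}\ ,\\
\mathcal K(m)=\frac1{16\pi^4}\int_0^\infty\dd p\,\dd q\,\frac{pq\,n_pn_q}{\omega_p\omega_q}\ln\left|\frac{p+q}{p-q}\right|\ .\label{eq:K}
\end{gather}
The renormalized tadpole with squared mass $z$ is
\begin{equation}
\bar I_z=\frac z{16\pi^2}\Big(\ln\frac z{\Lambda^2}-1\Big)+N(\sqrt z)=\frac{T^2}{12}-\frac{T\sqrt z}{4\pi}+\cO(z)\ .
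\end{equation}
Primes on $\bar I_z$ denote derivatives with respect to $z$. The leading potential is
\begin{equation}
V_\LO=V_0+V_\text{cw}+3J(m)\ ,\qquad V_\text{cw}=\frac{3m^4}{64\pi^2}\Big(L-\frac56\Big)\ .
\end{equation}

The term $V_2$ consists of the two-loop diagrams at $\lambda=\mu^2=0$, single insertions of $V_0''$ and $V_0'/\varphi$ in the scalar loops, and counterterms. Double insertions and two-loop diagrams with a factor $\lambda$ or $\mu^2$ are $\cO(g^4T^4)$ in the hard regime. In the soft regime, their non-static parts are independent of $\varphi$ at that order.

\subsection{Effective potential}
\label{sec:potential}

We evaluate $V_2$ in appendix~\ref{app:twoloop}. All of its gauge dependence has the form of a field shift,
\begin{equation}\label{eq:V2}
V_2=U+\eta\,V_\LO'\ ,\qquad\eta=\frac{\bar I_c}{2\varphi}\ ,\qquad U=\frac{T^2}{24}\big(V_0''+V_\text{cw}''\big)+g^2F(m)\ ,
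\end{equation}
where
\begin{equation}\label{eq:F}
F=\frac{m^4}{(16\pi^2)^2}\Big(\frac52L^2-\frac{31}3L+\frac{71}6\Big)+\frac{m^2N}{16\pi^2}\Big(5L-\frac{31}3\Big)+\frac{T^2N}8-\frac{N^2}2-3m^2\mathcal K\ .
\end{equation}
For small $m$, this becomes
\begin{equation}\label{eq:linear}
V_2=\frac{5g^2T^4}{288}-\frac{\mu^2T^2}{12}-\frac T{8\pi}\big(m_D^2m+M_0^2m_c\big)+\cO(m^2\ln m)\ .
\end{equation}
The linear terms are single thermal mass insertions in the static $A_0$ and $\chi$ loops.

To resum the static modes at one loop, we define
\begin{equation}
M_A^2=m^2+m_D^2\ ,\qquad M_h^2=V_\LO''\ ,\qquad M_\chi^2=m_c^2+V_\LO'/\varphi\ .
\end{equation}
After removing what $V_\LO+V_2$ already contains, their contribution is
\begin{equation}\label{eq:ring}
V_\text{ring}=-\frac T{12\pi}\Big[M_h^3+\Big(M_A^3-m^3-\frac32m_D^2m\Big)+\Big(M_\chi^3-m_c^3-\frac32m_c\frac{V_\LO'}\varphi\Big)\Big]\ .
\end{equation}
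In the hard regime, the $M_A$ term contributes only at order $g^4T^4$. The same holds for the $M_\chi$ term when $\xi\sim1$, while for small $\xi$ it supplies the light Goldstone loop. Hence $V_\text{ring}=V_3+\cO(g^4T^4)$.

In the soft regime we also need the static two-loop diagrams. Their sum $g^2X(M_0,m_D)$ is given in \eqref{eq:X}, with Higgs mass $M_0$ and Goldstone mass $M_G=(m_c^2+M_0^2)^{1/2}$. Two parts of it have already been counted. The term $V_2$ contains $g^2X(0,0)$. In addition, $V_\text{ring}$ contains the effect of the static mass shifts
\begin{equation}
M_h^2=M_0^2-\frac{3g^2mT}{2\pi}+\cO(g^4T^2)\ ,\qquad M_\chi^2=M_G^2-\frac{3g^2mT}{4\pi}+\cO(g^4T^2)\ ,
\end{equation}
which is $\kappa T^2[3mM_0+\frac32m(M_G-m_c)]$. We subtract both parts and drop a field-independent constant. The result is
\begin{align}\label{eq:sun}
\frac{V_\text{sun}}{\kappa T^2}={}&\frac12(M_A-m)(M_0+M_G)-\frac32mM_0+\frac12(M_G-m_c)\big[M_0-(1+\xi)m+\xi m_c\big]\nonumber\\
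&+m^2\Big[2\ln\frac{\sigma_1}{2m}+\ln\frac{M_0+2M_A}{2m}+\frac{(1-\xi)^2}2\ln\frac{\sigma_4}{\sigma_2}-\frac{\xi^2}2\ln\frac{\sigma_5}{\sigma_3}\Big]\nonumber\\
&+M_0^2\Big[\ln\frac{\sigma_2}{\sigma_1}+\xi\ln\frac{\sigma_2}{\sigma_3}-2\ln\frac{\sigma_4}{2M_0}+\frac{(1-\sqrt\xi)^2}4\Big]+\frac{M_0^4}{4m^2}\ln\frac{\sigma_1\sigma_3}{\sigma_2^2}\ ,
\end{align}
where
\begin{equation}
\begin{gathered}
\sigma_1=M_0+2m\ ,\qquad\sigma_2=M_0+m+m_c\ ,\qquad\sigma_3=M_0+2m_c\ ,\\
\sigma_4=M_0+M_G+m\ ,\qquad\sigma_5=M_0+M_G+m_c\ .
\end{gathered}
\end{equation}

This addition does not disturb the hard regime. For $m\gg gT$, the terms proportional to $mM_0$ on the right-hand side of \eqref{eq:sun} cancel. Those proportional to $m(M_G-m_c)$ combine into
\begin{equation}
m_c(M_G-m_c)\Big(-\frac12-\sqrt\xi+\frac34\xi\Big)\ .
\end{equation}
Since $2m_c(M_G-m_c)\leq M_0^2$, it follows that $V_\text{sun}=\cO(g^4T^4)$, also for $\xi\to0$.

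Both conditions of section~\ref{sec:match} are now met, and we arrive at our first main result,
\begin{equation}\label{eq:full}
\boxed{\ \Delta V_\text{eff}(\varphi)=\Big[V_\LO+V_2+V_\text{ring}+V_\text{sun}\Big]_0^\varphi+\cO\big(g^4T^3(m+gT)\big)\ .\ }
\end{equation}
The ring term has the usual imaginary part where a homogeneous condensate is unstable \cite{WW}. This does not enter the observables below.

Let $\varphi_0$ be the broken minimum of $V_\LO$. Corrections shift it by a relative amount of order $g^2$, which changes the free energy only at order $g^4T^4$. At $\varphi_0$ one has $V_\LO'=0$ and $M_\chi=m_c$. The free-energy difference between the phases is therefore
\begin{align}\label{eq:df}
\Delta f={}&V_\LO(\varphi_0)-V_\LO(0)+U(\varphi_0)-\frac{5g^2T^4}{288}+\frac{\mu^2T^2}{12}\nonumber\\
&-\frac T{12\pi}\Big[M_h^3(\varphi_0)-2M_0^3-m_D^3\Big]+\cO(g^4T^4)\ .
\end{align}
No term depends on $\xi$. The critical temperature and the latent heat are thus gauge independent through relative order $g^3$, as anticipated in \cite{GRS}.

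\subsection{Nucleation rate}

The gradient term, derived in appendix~\ref{app:nielsen}, is
\begin{equation}\label{eq:Z}
Z_2=g^2\Big(\frac{\bar I_a}a+2\bar I_a'+a\bar I_a''\Big)+2\,\partial_\varphi\eta\ .
\end{equation}
The terms proportional to $T^2/\varphi^2$ cancel between its two parts. Its static part, obtained from $\bar I_z\to-T\sqrt z/4\pi$, is $-7g^2T/(16\pi m)$. Together with \eqref{eq:linear}, this shows that the integrand of \eqref{eq:S2} vanishes linearly with $\varphi_b$, so $S_2$ converges.

Collecting the static one-loop terms of $V_\LO$, $V_2$ and $Z_2$ gives
\begin{equation}\label{eq:sub}
S_\text{sub}=-\int\dd^3x\Big[\frac{m^3}{4\pi}+\frac{m_D^2m}{8\pi}+\frac7{32\pi}\frac{(\nabla m)^2}m\Big]\ ,\qquad m=g\varphi_b\ .
\end{equation}
The static Goldstone insertion is proportional to $m_cV_\LO'/\varphi_b\propto\nabla^2\varphi_b$ and integrates to zero.

The static Gaussian integral factorizes into four determinants, as shown in appendix~\ref{app:det}. Three are of scalar type,
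\begin{equation}
\cD_h=\frac{\det'(-\nabla^2+V_\LO'')}{\det(-\nabla^2+M_0^2)}\ ,\quad
\cD_\chi=\frac{\det'(-\nabla^2+V_\LO'/\varphi_b)}{\det(-\nabla^2+M_0^2)}\ ,\quad
\cD_0=\frac{\det(-\nabla^2+M_A^2)}{\det(-\nabla^2+m_D^2)}\ .
\end{equation}
They are finite in dimensional regularization, and the primes omit zero modes. The fourth belongs to the transverse photons and includes their mixing with the Goldstone boson,
\begin{equation}\label{eq:DT}
\ln\cD_T=\sum_{l\geq1}\Big[(2l+1)\ln\frac{\det(O_l+m^2)\det(O_l+w+m^2)}{\det(O_l)\det(O_l+w)}-2\tau\Big]-2\tau\ ,
\end{equation}
where
\begin{equation}
O_l=-\partial_r^2+\frac{l(l+1)}{r^2}\ ,\qquad w=\varphi_b\,\partial_r^2\frac1{\varphi_b}\ ,\qquad\tau=\int_0^\infty\dd r\,r\,m^2\ .
\end{equation}

The three translations give the Jacobian $(S_\LO/2\pi)^{3/2}$. The global phase gives $2\pi(\Omega/2\pi)^{1/2}$ with $\Omega=T^{-1}\int\dd^3x\,\varphi_b^2$, see \cite{Ekstedt}. Equation~\eqref{eq:master} then yields our second main result,
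\begin{equation}\label{eq:rate}
\boxed{\ \Gamma_\text{stat}=\Big(\frac{S_\LO}{2\pi}\Big)^{3/2}\frac{(2\pi\Omega)^{1/2}}{|\cD_h\cD_\chi\cD_0\cD_T|^{1/2}}\;e^{-S_\LO-S_2+S_\text{sub}}\,\big[1+\cO(g)\big]\ .\ }
\end{equation}

Only $S_2$ could depend on $\xi$. The difference $\delta\eta=\eta(\xi)-\eta(0)$ stays bounded for $\varphi\to0$. Equations~\eqref{eq:V2}, \eqref{eq:Z} and \eqref{eq:bounce} therefore give
\begin{equation}
S_2(\xi)-S_2(0)=\frac1T\int\dd^3x\big[\delta\eta\,V_\LO'+\nabla\delta\eta\cdot\nabla\varphi_b\big]=\frac1T\int\dd^3x\,\nabla\cdot(\delta\eta\,\nabla\varphi_b)=0\ ,
\end{equation}
and the rate is gauge independent. One may not drop $\eta$ altogether, because $\eta\simeq T^2/(24\varphi)$ is unbounded and leaves a surface term.

The vector determinants cannot be replaced by their local terms at this accuracy. Where $m\gg gT$, the fields $A_\mu$ and $\chi$ describe a heavy vector, whose contribution to $S_\text{det}$ has the density in \eqref{eq:sub} up to terms of order $(gT)^4/m$. In the symmetric phase, to which the determinants are normalized, the same fields contribute $-(M_0^3+m_D^3)/12\pi$. We integrate the difference over $r<R$ and use that $\cD_\chi$ is independent of $g$ in units of $gT$. This gives
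\begin{equation}
\tfrac12\ln(\cD_0\cD_T)-S_\text{sub}=\tfrac19\big(M_0^3+m_D^3\big)R^3+\cO(M_0^2R^2)\ ,
\end{equation}
which grows for $g\to0$. A local action supplemented only by $\cD_h$ and $\cD_\chi$ omits this term.

\subsection{Comparison with dimensional reduction and other limits}

\paragraph{Dimensional reduction.}
Through order $g^3T^4$, the soft limit of \eqref{eq:full} is
\begin{equation}
\tfrac12M_0^2\varphi^2-\frac T{12\pi}\big(2m^3+M_A^3-m_D^3+M_G^3-M_0^3-m_c^3\big)\ ,
\end{equation}
in agreement with \cite{Klose}. At the next order we can test the two-loop thermal mass. In the notation of appendix~\ref{app:twoloop}, the non-static integrals are
\begin{equation}
I_0=\frac{T^2}{12}(1+\epsilon\,\iota)\ ,\qquad I_a=I_0-\frac a{16\pi^2}\Big(\frac1\epsilon+L_b\Big)+\dots\ ,\qquad H_{000}=0\ ,
\end{equation}
with $L_b=2\ln(\Lambda e^{\gamma_E}/4\pi T)$ and $\iota=2\ln(\Lambda/4\pi T)+2+2\zeta'(-1)/\zeta(-1)$. At $\xi=0$, equation~\eqref{eq:bare} and its counterterms then give
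\begin{equation}
\frac{\kappa m^2T^2}{12}\Big(\frac9\epsilon+9\iota-\frac43-2L_b\Big)\ .
\end{equation}
The pole cancels that of the static sunset. Dividing by the non-static normalization $1+Z_2=1-3\kappa L_b$, we find that the mass parameter of the reduced theory contains
\begin{equation}
\frac{g^4T^2}{16\pi^2}\Big[-\frac{8+39L_b}{36}+\frac32(L_b+\iota)\Big]\ .
\end{equation}
This is the known matching coefficient \cite{Hirvonen}.

\paragraph{Zero temperature.}
For $T=0$, only the first term of \eqref{eq:F} survives, and it agrees with \cite{AFS}. The gradient term becomes $Z_2=\kappa[3L+\xi(L+\ln\xi+1)]$, as in \cite{MW}.

\paragraph{Renormalization scale.}
At the required order, the derivatives with respect to $\ln\Lambda$ are
\begin{equation}
\frac{\dd}{\dd\ln\Lambda}\big(g^2,\ \mu^2,\ \varphi,\ \lambda\big)=\kappa\Big(\tfrac23g^2,\ -6\mu^2,\ (3+\xi)\varphi,\ 6g^2-12\lambda-\tfrac{208}3\kappa g^2\Big)\ .
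\end{equation}
The term $\xi\kappa\varphi$ is cancelled by $\partial\eta/\partial\ln\Lambda=-\xi\kappa\varphi$. The remaining terms proportional to $\mu^2$ and $\lambda$ cancel within $V_0$, and the term $6\kappa g^2$ cancels the explicit scale dependence of $V_\text{cw}$. What is left of the total derivative of $V_\LO+V_2$ at order $g^2T^4$ is
\begin{equation}
\kappa m^2N\,(10-10)+\frac{\kappa m^2T^2}{24}(18-18)+\frac{\kappa m^4}{16\pi^2}\Big[\Big(10L-\frac{10}3\Big)+\Big(\frac{62}3-10L\Big)-\frac{52}3\Big]=0\ .
\end{equation}
Similarly, $\partial Z_2/\partial\ln\Lambda=-2(3+\xi)\kappa$ cancels the running of $(\nabla\varphi)^2$. The resummed terms depend on $\Lambda$ only through parameters that change at relative order $g^2$. Since $S_\LO$ is stationary, both \eqref{eq:full} and \eqref{eq:rate} are scale independent up to their stated remainders.

\section{SU(2) Higgs model}
\label{sec:su2}

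We now take gauge group SU(2) with one Higgs doublet and the same $V_0$, so that
\begin{equation}
m=\tfrac12g\varphi\ ,\qquad M_0^2=\tfrac3{16}g^2T^2-\mu^2\ ,\qquad m_D^2=\tfrac56g^2T^2\ .
\end{equation}
At quadratic order, the gauge, Goldstone and ghost fields form three copies of the Abelian system with coupling $g/2$. Hence $V_\text{cw}$, the thermal term in $V_\LO$, $\eta$ and $Z_2$ are three times their Abelian values at that coupling. Only $V_2$ needs a new computation.

The Nielsen identity \cite{Nielsen} with the one-loop coefficient of appendix~\ref{app:nielsen} reads $\partial_\xi V_2=V_\LO'\,\partial_\xi\eta$. Thus $V_2=U+\eta V_\LO'$ with $U$ independent of $\xi$. To find $U$, split each gauge propagator into its unitary-gauge part and a part with a pole at $P^2=-c$. For $\xi\to\infty$ at fixed generic $\epsilon$, every term with a propagator of mass $m_c$ expands in non-integer or negative powers of $\xi$. So does the bare $\eta$. The constant $U$ is therefore the sum of the unitary-gauge diagrams.

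Those with a Higgs line are three copies of the Abelian ones. For the three-gauge-boson sunset, let $P+Q+K=0$, $\Sigma=P^2+Q^2+K^2$ and $G=P^2Q^2-(P\cdot Q)^2$. Contracting the vertex with $P_\mu$ gives $\pm[t_{\nu\rho}(K)-t_{\nu\rho}(Q)]$, where $t_{\nu\rho}(K)=K^2\delta_{\nu\rho}-K_\nu K_\rho$. The numerator of the diagram is then
\begin{equation}
3d\,\Sigma+\frac da\sum_\text{cyclic}(P^2-Q^2)^2+\frac G{a^2}(6a+\Sigma)\ .
\end{equation}
Using the integrals of appendix~\ref{app:twoloop} and $\Theta=a^{-2}\int_{PQ}(P\cdot Q)^2\Delta_a(P)\Delta_a(Q)$, the sunset and the figure-eight diagram give
\begin{multline}\label{eq:YM}
-\frac{g^2}2\Big[\Big(3d+\frac34\Big)I_a^2-\Big(9d-\frac94\Big)aH_{aaa}-3\Theta\Big]+\frac{3g^2}2\Big[(d^2-d+1)I_a^2-\Theta\Big]\\
=\frac{3g^2}8\Big[(2d-1)(2d-3)I_a^2+3(4d-1)\,aH_{aaa}\Big]\ .
\end{multline}

The coupling counterterm and the $\xi$-independent part of the field counterterm give $\delta a=(-\frac{43}6+\frac94)\kappa a/\epsilon$, which enters as $\frac32d\,I_a\,\delta a$. Inserting the sunsets \eqref{eq:H0aa} and \eqref{eq:Haaa}, we find that all temperature-dependent poles cancel and
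\begin{equation}
U=\frac{T^2}{24}\big(V_0''+V_\text{cw}''\big)+g^2\Big(\frac34F+F_\text{YM}\Big)\ ,
\end{equation}
with $F$ from \eqref{eq:F} and
\begin{align}
F_\text{YM}={}&\frac{m^4}{(16\pi^2)^2}\Big(-\frac{207}{16}L^2+\frac{309}4L-\frac{1311}{16}+\frac{99\sqrt3}4\,\text{Cl}_2\big(\tfrac\pi3\big)\Big)\nonumber\\
&+\frac{m^2N}{16\pi^2}\Big(\frac{309}4-\frac{99\sqrt3\,\pi}8-\frac{207}8L\Big)+\frac{45}8N^2+\frac{297}8m^2\tilde{\mathcal K}\ ,\\
\tilde{\mathcal K}={}&\frac1{32\pi^4}\int_0^\infty\dd p\,\dd q\,\frac{pq\,n_pn_q}{\omega_p\omega_q}\ln\frac{3m^2+4(p^2+pq+q^2)}{3m^2+4(p^2-pq+q^2)}\ .\label{eq:Kt}
\end{align}
Here $\text{Cl}_2$ is the Clausen function.

This result passes three checks. At $\varphi=0$ it gives the known two-loop free energy $V_2(0)=13g^2T^4/192-\mu^2T^2/6$. At $\xi=0$, its term linear in $m$ is $-3m_D^2mT/8\pi$, with the correct Debye mass. Finally, scale independence requires the running of $\lambda$ to contain $\frac{497}{16}g^6/(16\pi^2)^2$, which is the known two-loop coefficient without fermions \cite{Luo}.

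The free-energy difference and the rate now follow as before,
\begin{align}
\Delta f&=V_\LO(\varphi_0)-V_\LO(0)+U(\varphi_0)-V_2(0)-\frac T{12\pi}\big[M_h^3(\varphi_0)-4M_0^3-3m_D^3\big]+\cO(g^4T^4)\ ,\\
\Gamma_\text{stat}&=2\pi^2\Big(\frac{S_\LO\,\Omega}{4\pi^2}\Big)^{3/2}\frac{e^{-S_\LO-S_2+3S_\text{sub}}}{|\cD_h|^{1/2}(\cD_\chi\cD_0\cD_T)^{3/2}}\,\big[1+\cO(g)\big]\ .
\end{align}
Here $2\pi^2$ is the volume of the orbit $S^3$ of Higgs directions. The determinants and $S_\text{sub}$ are the expressions of section~\ref{sec:abelian}, evaluated with the SU(2) potential and masses.

The non-perturbative magnetic sector does not change these estimates. The bubble is small compared with the magnetic screening length, since $g^2TR\sim g\ln(1/g)$. The non-perturbative free-energy density, of order $g^6T^4$, contributes only $\cO(g^3)$ to the exponent.

\section{Conclusions and outlook}
\label{sec:conclusion}

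We have extended the potential of \cite{Klose} by two powers of $g$ in the broken phase and by one power near the origin, keeping its validity for all condensates and for a general gauge parameter. The only new function is the double integral \eqref{eq:K}. The same matching gives the statistical nucleation rate of very strong U(1) and SU(2) transitions with a relative error that vanishes at weak coupling. Evaluating it requires the leading-order bubble, quadratures and uncoupled radial equations.

Several questions remain open. We have not computed the dynamical prefactor of the rate, which needs real-time input, and we have not evaluated our formulae numerically. The estimates hold at fixed supercooling and are not uniform in the thin-wall, spinodal or zero-temperature limits. The next order, $g^4T^4$ in the free energy and $g$ in the exponent, requires massive three-loop sum-integrals. Fermions have no static modes, so including them would change only $V_\LO$, $V_2$, $Z_2$ and the thermal masses.

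\appendix

\section{Two-loop diagrams}
\label{app:twoloop}

We write $\int_P$ for the bosonic sum-integral, set $K=P+Q$, and define
\begin{equation}
\Delta_z(P)=\frac1{P^2+z}\ ,\qquad I_z=\int_P\Delta_z(P)\ ,\qquad H_{xyz}=\int_{PQ}\Delta_x(K)\Delta_y(Q)\Delta_z(P)\ .
\end{equation}

\paragraph{Reduction.}
At $\lambda=0$ the interactions are the ghost vertex $\xi gmh$ and
\begin{equation}
gA_\mu(h\partial_\mu\chi-\chi\partial_\mu h)+gmhA^2+\tfrac12g^2A^2(h^2+\chi^2)\ .
\end{equation}
To cover both regimes at once, we let the vector have $n+1$ components and give $h$ and $\chi$ the squared masses $x$ and $y=c+x$. The photon propagator is $D_{\mu\nu}=\delta_{\mu\nu}\Delta_a+P_\mu P_\nu(\Delta_a-\Delta_c)/a$. The two-loop diagrams sum to $g^2W_n(x)$, where
\begin{align}
W_n(x)={}&\tfrac12(I_x+I_y)(nI_a+\xi I_c)+\tfrac12\xi cH_{xcc}\nonumber\\
&-\int_{PQ}\Delta_x(K)\Big[aD_{\mu\nu}(P)D_{\mu\nu}(Q)+\tfrac12\Delta_y(Q)(K+Q)_\mu D_{\mu\nu}(P)(K+Q)_\nu\Big]\ .
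\end{align}
With the first factor in each product evaluated at $P$ and the second at $Q$,
\begin{equation}
D_{\mu\nu}D_{\mu\nu}=(n-1)\Delta_a\Delta_a+\xi(\Delta_a\Delta_c+\Delta_c\Delta_a)+\frac{(P\cdot Q)^2}{a^2}(\Delta_a-\Delta_c)(\Delta_a-\Delta_c)\ .
\end{equation}
We cancel numerators against propagators and drop scaleless and odd integrals. This does not use Lorentz invariance, so it is valid at finite temperature. With $s=u+v-x$, it gives
\begin{align}
\int_{PQ}(K+Q)^2\Delta_x\Delta_y\Delta_a&=(a-2x-2y)H_{xya}+2I_a(I_x+I_y)-I_xI_y\ ,\\
\int_{PQ}(K^2-Q^2)^2\Delta_x\Delta_y\Delta_z&=c^2H_{xyz}+I_z\big[(c-z)I_y-(c+z)I_x\big]\ ,\\
\int_{PQ}4(P\cdot Q)^2\Delta_x\Delta_u\Delta_v&=s^2H_{xuv}+s(I_uI_v-I_xI_u-I_xI_v)-2I_x(uI_u+vI_v)\ ,
\end{align}
where the three propagators carry the momenta $K$, $Q$ and $P$. Adding all terms, we obtain
\begin{align}\label{eq:W}
W_n(x)={}&\frac n2I_a(I_x+I_y)-\frac12I_a^2+\frac12(I_y-I_c)\big[I_x-(1+\xi)I_a+\xi I_c\big]+\frac x{4a}(I_a-I_c)^2\nonumber\\
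&-\Big(na-x+\frac{x^2}{4a}\Big)H_{xaa}+\frac{(a+c-x)^2-4ac}{2a}H_{xac}+\frac{2c^2-(2c-x)^2}{4a}H_{xcc}\nonumber\\
&-\frac{(a-c)^2-4ax}{2a}H_{xya}+\frac{c^2}{2a}H_{xyc}\ .
\end{align}

\paragraph{Hard regime.}
For $x=0$ one has $y=c$, and all sunsets that depend on $\xi$ cancel. Setting $n=d$ and adding the two mass insertions gives, in terms of bare parameters,
\begin{equation}\label{eq:bare}
V_2=\frac12V_0''I_0+g^2\Big[\frac d2I_aI_0-\frac12I_a^2-d\,aH_{0aa}\Big]+\frac{I_c}2\Big[\frac{V_0'}\varphi+g^2d\,I_a\Big]\ .
\end{equation}
The last bracket equals $V_\LO'/\varphi$. The one-loop counterterms are
\begin{equation}
\delta\lambda=\frac{3\kappa g^2}\epsilon\ ,\qquad\frac{\delta g^2}{g^2}=\frac\kappa{3\epsilon}\ ,\qquad\frac{\delta\varphi^2}{\varphi^2}=\frac{(3+\xi)\kappa}\epsilon\ ,\qquad\frac{\delta\mu^2}{\mu^2}=-\frac{3\kappa}\epsilon\ .
\end{equation}
The first is as large as $\lambda$ and must be kept inside $V_0$ in \eqref{eq:bare}. The $\xi$-dependent part of the third turns $I_c$ into $\bar I_c$, which gives the term $\eta V_\LO'$ in \eqref{eq:V2}. The remaining shift $\delta a=10\kappa a/3\epsilon$ in the one-loop potential adds $5d\,\kappa aI_a/3\epsilon$.

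We split the tadpole as $I_a=I^v+N$, with vacuum part $I^v=-a(1/\epsilon+1-L)/16\pi^2+\cO(\epsilon)$. The Matsubara sums split a sunset into terms with zero, one or two lines put on shell and weighted with a Bose factor, see e.g.\ \cite{LMN}. For the two sunsets that we need,
\begin{align}
H_{0aa}={}&-\frac{1-\epsilon}{1-2\epsilon}\frac{(I^v)^2}a+\frac{2N}{16\pi^2}\Big(\frac1\epsilon+2-L\Big)+\frac{I_0}{16\pi^2}\Big(\frac1\epsilon-L\Big)+\mathcal K\ ,\label{eq:H0aa}\\
H_{aaa}={}&-\Big[\frac32+\frac32\epsilon+\Big(3-2\sqrt3\,\text{Cl}_2\big(\tfrac\pi3\big)\Big)\epsilon^2\Big]\frac{(I^v)^2}a+\frac{3N}{16\pi^2}\Big(\frac1\epsilon+2-\frac\pi{\sqrt3}-L\Big)+3\tilde{\mathcal K}\ .\label{eq:Haaa}
\end{align}
Here $N$ and $I_0$ are kept in $d$ dimensions, and their coefficients are the on-shell vacuum bubbles.

With both massive lines of $H_{0aa}$ on shell, the angular average of $\sum_\pm(P\pm Q)^{-2}$ is $(2pq)^{-1}\ln|(p+q)/(p-q)|$, which gives \eqref{eq:K}. With the massless line and one massive line on shell, the third propagator gives $\sum_\pm\pm(2P\cdot K)^{-1}=0$. For $H_{aaa}$, the average of $\sum_\pm\Delta_a(P\pm Q)$ is $(4pq)^{-1}$ times the logarithm in \eqref{eq:Kt}.

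We now sort the $\xi$-independent part of \eqref{eq:bare}, with its counterterms, by the number of Bose factors. Two factors give the last three terms of \eqref{eq:F}. The terms linear in $N$ and in $I_0$ are
\begin{align}
\kappa aN\Big[\Big(\frac1\epsilon+1-L\Big)-2d\Big(\frac1\epsilon+2-L\Big)+\frac{5d}{3\epsilon}\Big]&=\kappa aN\Big(5L-\frac{31}3\Big)\ ,\\
\frac{I_0}2\Big[V_0''+\kappa a\Big(\frac9\epsilon-d\Big(\frac3\epsilon+1-3L\Big)\Big)\Big]&=\frac{T^2}{24}\big(V_0''+V_\text{cw}''\big)\ ,
\end{align}
where $V_0$ is now renormalized. The vacuum part is
\begin{equation}
g^2(I^v)^2\Big(\frac52+\epsilon+4\epsilon^2\Big)+\frac{5d\,\kappa aI^v}{3\epsilon}=\frac{\kappa a^2}{16\pi^2}\Big[-\frac5{2\epsilon^2}+\frac{13}{3\epsilon}+\frac52(1-L)^2+\frac{16}3(1-L)+4\Big]\ .
\end{equation}
Its poles are removed by the two-loop counterterm of $\lambda$. This completes the derivation of \eqref{eq:V2} and \eqref{eq:F}.

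\paragraph{Soft regime.}
For static modes, the spatial photon has $n=d-1$, and $A_0$ is a scalar with squared mass $b=M_A^2$. With $x=M_0^2$,
\begin{equation}\label{eq:X}
X(M_0,m_D)=W_{d-1}(x)+\tfrac12I_b(I_x+I_y)-aH_{xbb}\ ,
\end{equation}
where the integrals take their static values
\begin{equation}
I_z=-\frac{T\sqrt z}{4\pi}\ ,\qquad H_{xyz}=\frac{T^2}{16\pi^2}\Big(\frac1{4\epsilon}+\frac12+\ln\frac\Lambda{\sqrt x+\sqrt y+\sqrt z}\Big)\ .
\end{equation}
The coefficients of the sunsets in \eqref{eq:X} sum to $2x-d\,a$. The pole and the $\Lambda$ dependence of $X(M_0,m_D)-X(0,0)$ are thus independent of $\varphi$, and the subtraction described in section~\ref{sec:potential} gives \eqref{eq:sun}.

\section{Gradient term and Nielsen identities}
\label{app:nielsen}

Let $\varphi$ depend on position, also in the gauge-fixing term. Insertions of $V_0$ affect the gradient term only at order $g^4$, so we omit them. With $\chi=\varphi\theta$, an integration by parts brings the quadratic Lagrangian of $A_\mu$ and $\chi$ to the form
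\begin{equation}\label{eq:quad}
\tfrac14F_{\mu\nu}F_{\mu\nu}+\tfrac12\varphi^2(\partial_\mu\theta+gA_\mu)^2+\frac1{2\xi}(\partial_\mu A_\mu+\xi m\chi)^2-\frac{\nabla^2\varphi}{2\varphi}\chi^2\ .
\end{equation}
The last term already has two gradients, so we can replace $\chi^2$ by $I_c$. After renormalization it gives $-\eta\nabla^2\varphi$, which contributes $2\partial_\varphi\eta$ to $Z_2$.

In the other terms we shift $A_\mu\to A_\mu-\partial_\mu\theta/g$. The field $\theta$ then appears only in the gauge-fixing term, through $(-\partial^2+m_c^2)\theta$, and its integral cancels the ghost determinant. What remains is a Proca field with propagator $D^U_{\mu\nu}=(\delta_{\mu\nu}+P_\mu P_\nu/a)\Delta_a$. Its contribution to the self-energy at static momentum $k$ is
\begin{align}
\Pi(k)&=g^2\int_P\big[D^U_{\mu\mu}(P)-2aD^U_{\mu\nu}(P)D^U_{\mu\nu}(P+k)\big]\nonumber\\
&=g^2\Big[\Big(d+\frac{k^2}a\Big)I_a-\Big(2d\,a+2k^2+\frac{k^4}{2a}\Big)B(k)\Big]\ ,
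\end{align}
where $B(k)=\int_P\Delta_a(P)\Delta_a(P+k)=-I_a'-k^2I_a''/6+\dots$. The coefficient of $k^2$ is $g^2(I_a/a+2I_a'+d\,aI_a''/3)$. The total pole, $-(3+\xi)\kappa/\epsilon$, is removed by the field counterterm, and \eqref{eq:Z} follows.

The Nielsen identity reads $\xi\partial_\xi V=CV'$. At one loop, $C$ is $-c/2\varphi$ times the loop integral of one ghost and one Goldstone propagator \cite{MW,Klose}. With the static Goldstone mode resummed,
\begin{equation}
C=\frac c{2\varphi}\Big[\bar I_c'+\frac T{8\pi m_c}-\frac T{4\pi(M_\chi+m_c)}\Big]\ .
\end{equation}
Differentiating \eqref{eq:V2} and \eqref{eq:ring}, and using $M_\chi^2-m_c^2=V_\LO'/\varphi$, gives the exact relation
\begin{equation}
\xi\partial_\xi\big(V_2+V_\text{ring}\big)=C\,V_\LO'\ .
\end{equation}
Since $V_\text{sun}=\cO(g^4T^4)$, the identity holds through order $g^3T^4$ for all condensates. Without resummation $C=\xi\partial_\xi\eta$, and \eqref{eq:Z} gives the second identity $\xi\partial_\xi Z_2=2\partial_\varphi C$. Testing the identity at order $g^4T^4$ would require $C$ at two loops. We have not computed it, and it does not enter \eqref{eq:df} or \eqref{eq:rate}.

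\section{Photon determinant}
\label{app:det}

On the bubble, the resummed Goldstone mass term $V_\LO'\chi^2/2\varphi_b$ cancels the last term of \eqref{eq:quad}. The static fields $h$ and $A_0$ decouple and give $\cD_h$ and $\cD_0$. Apart from gauge fixing, the remaining action is
\begin{equation}\label{eq:inv}
\frac1{2T}\int\dd^3x\,\big[\mathbf B^2+\varphi_b^2(\nabla\theta+g\mathbf A)^2\big]\ ,\qquad\mathbf B=\nabla\times\mathbf A\ .
\end{equation}
It is invariant under $\delta\theta=g\alpha$, $\delta\mathbf A=-\nabla\alpha$. The ghost operator $-\nabla^2+m_c^2$ is its exact Faddeev--Popov operator and is invertible on decaying functions. Every $R_\xi$ gauge therefore represents the same integral over gauge orbits, with the global phase as its only flat direction. We may thus set $\nabla\cdot\mathbf A=0$.

For four-dimensional bounces, gauge independence was shown explicitly in \cite{Endo}, where the mixed sector was also reduced to a single radial equation. Here we use the magnetic field as integration variable, which leads to the two polarizations familiar from light in a radially inhomogeneous dielectric.

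\paragraph{Factorization.}
The integral over $\chi$ gives $\cD_\chi^{-1/2}$ and replaces the second term of \eqref{eq:inv} by its minimum over $\theta$. After rescaling $\theta$ by $g$, the current $\varphi_b^2(\nabla\theta+\mathbf A)$ is divergence free at the minimum and can be written as $\nabla\times\mathbf b$. Hence
\begin{equation}\label{eq:dual}
\min_\theta\int\dd^3x\,\varphi_b^2(\nabla\theta+\mathbf A)^2=\max_{\mathbf b}\int\dd^3x\Big[2\,\mathbf b\cdot\mathbf B-\frac{(\nabla\times\mathbf b)^2}{\varphi_b^2}\Big]\ .
\end{equation}
Let $\mathbf X_l\propto\mathbf r\times\nabla Y_l$ be a normalized vector harmonic with $l\geq1$. There are two types of transverse mode, and parity prevents them from mixing.

For $\mathbf A=\psi(r)\mathbf X_l/r$, the current $\varphi_b^2\mathbf A$ is already divergence free. The quadratic form is $\int\dd r\,\psi(O_l+m^2)\psi$, which gives the ratio $\det(O_l+m^2)/\det O_l$.

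For $\mathbf B=v(r)\mathbf X_l/r$, we write $\mathbf b=\varphi_b\psi\,\mathbf X_l/r$ and find
\begin{equation}
\int\dd^3x\frac{(\nabla\times\mathbf b)^2}{\varphi_b^2}=\int\dd r\Big[\Big(\partial_r\psi+\frac{\partial_r\varphi_b}{\varphi_b}\psi\Big)^2+\frac{l(l+1)}{r^2}\psi^2\Big]=\int\dd r\,\psi(O_l+w)\psi\ .
\end{equation}
In particular, $O_l+w$ is positive. Taking the maximum in \eqref{eq:dual} leaves the quadratic form $\int\dd r\,v\,[1+m(O_l+w)^{-1}m]\,v$. Its determinant is $\det(O_l+w+m^2)/\det(O_l+w)$.

By the Gelfand--Yaglom theorem, each of these ratios is the limit for $r\to\infty$ of the quotient of the zero-energy solutions of the two operators, both normalized to $r^{l+1}$ at the origin.

\paragraph{Regularization.}
The only ultraviolet divergent term in $\ln\cD_T$ is the single insertion of $m^2$ in the free transverse propagator. It vanishes in dimensional regularization, so we may subtract it from each partial wave.

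A free mode with orbital angular momentum $\ell$ contributes $\tau/(2\ell+1)$ to this insertion. The first polarization has $\ell=l$. The second has $\ell=l-1$ and $\ell=l+1$, with weights $(l+1)/(2l+1)$ and $l/(2l+1)$. Including the multiplicity $2l+1$, the subtraction is
\begin{equation}
\tau\Big[1+\frac{l+1}{2l-1}+\frac l{2l+3}\Big]=2\tau+\frac{3\tau}2\Big[\frac1{2l-1}-\frac1{2l+3}\Big]\ .
\end{equation}
The last term telescopes to $2\tau$ in the sum over $l\geq1$, which gives \eqref{eq:DT}.

As a check, consider a planar wall with large $m$. A scalar of slowly varying mass $M$ contributes the density $-M^3/12\pi+(\nabla M)^2/(96\pi M)$ to $S_\text{det}$. We sum this over $M^2=m^2$, $m^2+w$ and $m^2+m_D^2$, with $w=2(\nabla m)^2/m^2-\nabla^2m/m$. Up to a total derivative, the coefficient of $(\nabla m)^2/(\pi m)$ is $\frac3{96}-\frac14=-\frac7{32}$. This reproduces \eqref{eq:sub}, which was obtained independently from \eqref{eq:Z}.

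\end{document}
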